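\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Finite-time loss of invertibility for the 2D Kelvin--Voigt system\\ and the sharp Sobolev threshold in the quasistatic radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kelvin--Voigt system $\rho y_{tt}-\Delta y_t=\operatorname{div}DW(\na y)$ for a compressible neo-Hookean energy that grows like $(\det F)^{-s}$ as $\det F\to0$. In a clamped disk, for every $s>0$ and $2<p<2+1/s$, we construct radial initial deformations in $W^{2,p}$, with positive Jacobian and arbitrarily small energy, for which the Jacobian at the centre reaches zero in finite time. The body starts from rest, no force is applied, and the velocity and the deformation gradient stay bounded. Without inertia, the same collapse occurs in every dimension $d\ge2$ for $d<p<d+1/s$. In the plane this range is optimal: all radial $W^{2,p}$ data generate global quasistatic solutions if and only if $p\ge2+1/s$. The collapse follows from a pointwise lower bound for the radial stress by a positive integral operator, which we propagate towards the centre through infinitely many concentric layers.
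\end{abstract}

\section{Introduction}

The motion of a viscoelastic solid of Kelvin--Voigt type is governed by
\begin{equation}\label{kv}
\rho\,y_{tt}-\Delta y_t=\operatorname{div}DW(\na y),\qquad x\in\Om,\ t>0.
\end{equation}
Here $\Om$ is the unit ball of $\mathbb R^d$, $d\ge2$, the unknown $y(x,t)\in\mathbb R^d$ is the deformation, and the constant $\rho\ge0$ is the reference density. The case $\rho=0$ is called quasistatic. We take the compressible neo-Hookean energy of Blatz and Ko \cite{BK},
\begin{equation}\label{W}
W(F)=\frac12\big(|F|^2-d\big)+\frac{(\det F)^{-s}-1}{s},\qquad \det F>0,
\end{equation}
where $s\ge0$, and the last term means $-\log\det F$ if $s=0$. This energy is isotropic, frame-indifferent and polyconvex, and it tends to infinity as $\det F\to0$. The body is clamped and is released from rest:
\begin{equation}\label{ibc}
y(\cdot,0)=y_0,\qquad \rho\,y_t(\cdot,0)=0,\qquad y(x,t)=x\ \text{ on }\partial\Om .
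\end{equation}

The question of this paper is whether viscosity and the singularity of $W$ keep $\det\na y$ positive. In one dimension they do so under suitable hypotheses. Antman and Seidman \cite{AS} excluded total compression in the dynamic problem for a class of viscous stresses. Ball and \c{S}eng\"ul \cite{BS} solved the quasistatic problem globally, with viscosity $y_{xt}$ and an energy that is infinite at zero stretch. Further references are given in \cite[Section 5]{BS}. For $d\ge2$, global solvability under the constraint $\det\na y>0$ belongs to the open problems discussed by Ball \cite{Ball}.

The large-data theory of \eqref{kv} in several dimensions concerns energies that are finite at every matrix. Global weak solutions were constructed by Rybka \cite{Ry} and by Friesecke and Dolzmann \cite{FD}. Koumatos, Lattanzio, Spirito and Tzavaras \cite{KLST} allowed superquadratic growth and, under a growth restriction, proved global regularity in two dimensions. These results do not control the sign of the Jacobian. For general materials of rate type, strong solutions exist near a stable equilibrium (Potier-Ferry \cite{PF}) and for short times (Lewicka and Mucha \cite{LM}). For large data, a lower bound on the Jacobian is usually obtained by adding a second-gradient term to the energy and applying an estimate of Healey and Kr\"omer \cite{HK}; see \cite{FK,MR}.

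Large radial motions have been treated in domains that exclude the centre, by Stepanov and Antman \cite{SA} for shells and in \cite{Ann,Ext} for compressible viscoelastic flows. In the opposite direction, Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed smooth imploding solutions of the three-dimensional barotropic Navier--Stokes equations. These describe a material of rate type without shear stiffness, and the implosion is a total compression. It is driven by inertia, and the velocity becomes unbounded.

We show that strong solutions of \eqref{kv}--\eqref{ibc} can lose invertibility in two dimensions with bounded velocity, and also in the absence of inertia. For the planar quasistatic problem we determine exactly which Sobolev regularity of radial data prevents this.

We first fix the notation. We write $\|\cdot\|$ for the norm of $L^2(\Om)$, $a_+=\max\{a,0\}$, and
\[
q=ds+1,\qquad E(y)=\int_\Om W(\na y)\,dx .
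\]
For $d<p<\infty$, let $X=W^{2,p}\cap W^{1,p}_0(\Om;\mathbb R^d)$ and
\[
\cU_p=\{y:\ y-x\in X,\ \det\na y>0\text{ on }\overline\Om\}.
\]
A map is radial if $y=r(R)x/R$ with $R=|x|$. Its radial and hoop stretches are $w=r_R$ and $v=r/R$. A subscript $0$ on these functions refers to $y_0$.

\begin{definition}{\rm
A strong solution of \eqref{kv}--\eqref{ibc} on $[0,T)$ is a map $y\in C^1([0,T);W^{2,p})$ with values in $\cU_p$ such that $\rho y_t\in C^1([0,T);L^p)$, equation \eqref{kv} holds in $L^p$, and \eqref{ibc} is satisfied.}
\end{definition}

By Lemma \ref{local}, each $y_0\in\cU_p$ has a unique strong solution on a maximal interval $[0,T^*)$. Our first result is the following.

\begin{theorem}\label{th1}
Assume either
\[
{\rm(a)}\ \ \rho>0,\ d=2,\ s>0,\qquad\text{or}\qquad {\rm(b)}\ \ \rho=0,\ d\ge2,\ s\ge0 .
\]
Let $d<p<d+1/s$, where $1/0=\infty$, and let $0<\varepsilon<1$. There is a radial $y_0\in\cU_p$, with $y_0=x$ for $|x|\ge\varepsilon$ and $E(y_0)\le\varepsilon$, such that $T^*\le\varepsilon$ and
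\begin{equation}\label{collapse}
\lim_{t\uparrow T^*}\na y(0,t)=0,\qquad \sup_{t<T^*}\big(\|\na y\|_{L^\infty}+\|\na y_t\|\big)<\infty .
\end{equation}
In particular $\det\na y(0,t)\to0$. For every $a>0$, the Jacobian is bounded away from zero for $|x|\ge a$, $t<T^*$. If $d=2$, the velocity $y_t$ is bounded.
\end{theorem}

Slightly more regularity at the centre rules out the collapse in the quasistatic case, whatever the size of the data.

\begin{theorem}\label{th2}
Let $\rho=0$, $d\ge2$, $s\ge0$ and $d<p<\infty$. Suppose that $y_0\in\cU_p$ is radial and
\begin{equation}\label{flat}
w_0(R)-v_0(R)=o\big(R^{d/(2q)}\big)\qquad\text{as }R\to0 .
\end{equation}
Then $T^*=\infty$, the gradient $\na y$ stays in a fixed compact subset of $\{\det F>0\}$, and
\begin{equation}\label{decay}
\|\na y(t)-I\|+\|\na y_t(t)\|\le Ce^{-t}.
\end{equation}
\end{theorem}

Morrey's inequality on $B(0,R)$ gives $w_0-v_0=o(R^{1-d/p})$ for every radial $y_0\in\cU_p$. When $d=2$, the inequality $1-2/p\ge1/q$ is equivalent to $p\ge2+1/s$. The two theorems therefore give a complete dichotomy.

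\begin{corollary}
Let $\rho=0$, $d=2$, $s>0$ and $2<p<\infty$. Every radial $y_0\in\cU_p$ generates a global strong solution if and only if $p\ge2+1/s$.
\end{corollary}

\begin{remark}
A radial map is odd, so $w_0-v_0=O(R^2)$ if $y_0\in C^3(\overline\Om)$. Thus Theorem \ref{th2} covers all smooth radial data for $d=2,3$ and all $s\ge0$. For the logarithmic energy $s=0$, Theorem \ref{th1}(b) gives collapse in $W^{2,p}$ for every finite $p>d$.
\end{remark}

\begin{remark}
The data in Theorem \ref{th1} are not $C^2$ at the centre. We do not decide whether smooth data can collapse when $\rho>0$ or without symmetry. For $d\ge3$ there is a gap between the exponents in the two theorems.
\end{remark}

Let us describe the proofs. Up to inertial terms, the compressive radial stress $\Sigma$ is bounded below by a positive integral operator applied to its singular elastic part $g$, with an error controlled by the hoop stretch $v$ (see \eqref{Sig}). This operator multiplies $R^{-\beta}$ by $(d-1)/(\beta(d-\beta))$, which exceeds $1$ for $0<\beta<1$. Hence layers that are already squeezed in the radial direction squeeze the next layer more strongly. We separate these layers by thin spacers, which are never crushed and keep $v\ge cR^\alpha$ (Lemma \ref{layers}). The hoop error is then $O(R^{-\alpha q})$, which is negligible if $\alpha q<\beta$. The squeezed zone advances from radius $b$ to a fixed fraction of $b$ in time $O(b^{\alpha+\beta})$, and so it reaches the centre (Lemma \ref{front}). Inertia is controlled through the convexity of $E$ on radial maps. For $\rho=0$, the same convexity gives $|v_t|\le CR^{-d/2}$. Under \eqref{flat}, elastic relaxation is faster than this rate at every scale where $w/v$ could depart from $1$, which yields Theorem \ref{th2}.

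Several ingredients have earlier sources. Infinite pressure at the centre of a radially stiff anisotropic body is a classical static effect \cite{Le,AN}. Our material is isotropic and homogeneous, and the anisotropy is produced by the motion. The use of H\"older data to make many scales act together is familiar from Elgindi's work on the Euler equations \cite{El}. The changes of unknown in Lemmas \ref{local} and \ref{upper} are versions of the Andrews--Pego transformation \cite{An,Pe,Ry}. The convexity in Lemma \ref{convex} is the one behind McCann's displacement convexity \cite{Mc}.

Section \ref{s2} contains the local theory and the radial equations. The a priori estimates are derived in Section \ref{s3}, and the theorems are proved in Section \ref{s4}. Appendix \ref{app} constructs the comparison profile and the initial data.

\section{Preliminaries}\label{s2}

We use three standard facts.
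\begin{itemize}
\item The Dirichlet operator $A=-\Delta:X\to L^p$ is an isomorphism, and $-A$ generates a strongly continuous semigroup on $L^p$, hence also on its domain $X$ \cite[Section 7.3]{Pa}.
\item If $B$ generates a strongly continuous semigroup on a Banach space and $N$ is $C^1$ on an open set, then $U'=BU+N(U)$ has a unique maximal mild solution for each initial value in that set. It is a classical $C^1$ solution if $U(0)$ lies in the domain of $B$ \cite[Section 6.1]{Pa}.
\item For $d=2$, $2<a<\infty$ and $V\in H^2\cap H^1_0$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|\na V\|_{L^a}\le C\|\na V\|^{2/a}\|AV\|^{1-2/a}.
\end{equation}
\end{itemize}

Since $p>d$, the map
\[
Z(y)=A^{-1}\operatorname{div}DW(\na y)
\]
is $C^1$ from $\cU_p$ to $X$. With $V=Z(y)-y_t$, equation \eqref{kv} reads $\rho y_{tt}=AV$.

\begin{lemma}\label{local}
Each $y_0\in\cU_p$ has a unique maximal strong solution. It is radial if $y_0$ is radial, and $V\in C([0,T^*);X)\cap C^1([0,T^*);L^p)$. If $T^*<\infty$, then $\na y$ does not stay in a compact subset of $\{\det F>0\}$.
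\end{lemma}
\pf For $\rho=0$ the problem is the ordinary differential equation $y_t=Z(y)$. For $\rho>0$, put $\pi=\rho A^{-1}y_t$ and $\tilde y=y+\pi$. The problem is equivalent to
\[
\tilde y_t=Z(\tilde y-\pi),\qquad \pi_t+\rho^{-1}A\pi=Z(\tilde y-\pi),\qquad(\tilde y,\pi)(0)=(y_0,0),
\]
a semilinear equation for $(\tilde y-x,\pi)\in X\times X$. Its initial value lies in the domain of the generator, so the solution is classical. Since $\rho y_t=A\pi$, this gives the stated regularity. Uniqueness and invariance under $O(d)$ give the symmetry.

If $\na y$ stays in a compact subset of $\{\det F>0\}$, then $\|Z(y)\|_X\le C\|\na^2y\|_{L^p}$. By Duhamel's formula and Gronwall's inequality, $Z(y)$ is bounded in $X$ on bounded time intervals. If $T^*<\infty$, the solution therefore has a limit at $T^*$, with $y(T^*)\in\cU_p$, and can be continued. \epf

From now on $y$ is a radial strong solution. The stretches $w,v$ are continuous on $[0,1]$ and $C^1$ in time. They are positive, because $wv^{d-1}=\det\na y>0$ and $v(1,t)=1$. In particular $r$ is increasing and $v\le1/R$. We set
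\begin{gather*}
\lambda(t)=v(0,t)=w(0,t),\qquad D=w-v=Rv_R,\qquad z=D/v,\qquad G=v^{-q},\\
g=w^{-1-s}v^{-(d-1)s}=G(1+z)^{-1-s},\qquad \hat g=G(1+z)^{-s}.
\end{gather*}
The radial and hoop eigenvalues of $DW(\na y)$ are $w-g$ and $v-\hat g$. Let
\[
\cH[h](R)=R^{-d}\int_0^R\xi^{d-1}h(\xi)\,d\xi ,
\]
so that $d\,\cH[h](R)$ is the mean of $h$ over $B(0,R)$. Define
\begin{equation}\label{defs}
P=\cH[g+(d-1)\hat g],\qquad \Sigma=\frac{d-1}{d}\Big(P+\int_R^1(g-\hat g)\frac{d\xi}{\xi}\Big)+\frac{P(1)}{d}-1 .
\end{equation}
Inertia enters through the following quantities, which vanish if $\rho=0$:
\[
m=\rho\,\cH[Rr_t],\qquad \eta_2=-\int_R^1m_t\frac{d\xi}{\xi},\qquad\eta_1=m_t+\eta_2,\qquad\eta=|\eta_1|+|\eta_2| .
\]
Finally, for $z>-1$ let
\[
\Phi(z)=(1+z)^{-1-s}+(d-1)(1+z)^{-s}-d+qz .
\]

\begin{lemma}\label{radial}
With $Q=\cH[G\Phi(z)]$, we have $P=G+Q$ and, for $0<R\le1$,
\begin{gather}
D_t+D=g-G-Q+m_t,\label{eqD}\\
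w_t+w=g-\Sigma+\eta_1,\qquad v_t+v=P-\Sigma+\eta_2 .\label{eqwv}
\end{gather}
Moreover, $Z(y)=(P-\Sigma-v)\,x$.
\end{lemma}
\pf We have $g+(d-1)\hat g=G\Phi(z)+G(d-qz)$ and $(R^dG)_R=R^{d-1}G(d-qz)$. Hence $P=G+Q$.

Put $S_1=w_t+w-g$ and $S_2=v_t+v-\hat g$. Equation \eqref{kv} becomes
\[
\rho r_{tt}=\partial_RS_1+\frac{d-1}R(S_1-S_2).
\]
Multiplying by $R^d$ and integrating gives $m_t=S_1-\cH[S_1+(d-1)S_2]$. Since $\cH[w+(d-1)v]=v$, this is \eqref{eqD}.

Next, divide \eqref{eqD} by $R$ and integrate, using $v(1,t)=1$:
\[
v_t+v=1-\int_R^1(g-P)\frac{d\xi}\xi+\eta_2 .
\]
The identity $RP_R=g+(d-1)\hat g-dP$ can be written as $g-P=\frac{d-1}d(g-\hat g)+\frac1dRP_R$. Inserting it gives the equation for $v$, and adding \eqref{eqD} gives the equation for $w$. The field $Z(y)$ solves the equation for $y_t$ with $\rho=0$, so the same computation proves the last assertion. \epf

\begin{lemma}\label{Phi}
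Let $\kappa=q/(d+ds)<1$. Then $\Phi\ge0$, $\Phi(z)\le Cz^2$ for $|z|\le1/2$, and
\begin{equation}\label{Phiest}
G\Phi(z)\le d\kappa\,(g-G)_++qGz_+,\qquad (G-g)_+\le qGz_+ .
\end{equation}
\end{lemma}
\pf The function $\Phi$ is smooth and convex, and $\Phi(0)=\Phi'(0)=0$. For $z\ge0$ we have $\Phi(z)\le qz$ and $0\le1-(1+z)^{-1-s}\le(1+s)z\le qz$. For $z\le0$ put $a=g/G\ge1$. By concavity, $(1+z)^{-s}=a^{s/(1+s)}\le1+\frac s{1+s}(a-1)$. Hence $\Phi(z)\le\frac q{1+s}(a-1)=d\kappa(a-1)$. \epf

\section{A priori estimates}\label{s3}

\subsection{Lower order estimates}

The estimates of this subsection hold for every radial strong solution. For a radial field $\varphi=h(R)x\in X$, integration of $(R^{d-2}(Rh)^2)_R$ gives
\begin{equation}\label{sup}
|h(R)|\le CR^{-d/2}\|\na\varphi\| .
\end{equation}

\begin{lemma}\label{energy}
There is $C=C(d,s)$ such that
\begin{equation}\label{P1}
P(1,t)\le C\big(1+E(y_0)+\|\na Z\|^2\big),\qquad G\le P\le R^{-d}P(1),\qquad\Sigma\le2R^{-d}P(1).
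\end{equation}
\end{lemma}
\pf Testing \eqref{kv} with $y_t$ gives $E(y(t))\le E(y_0)$. By \eqref{W}, $|F|^2+(\det F)^{-s}\le C(1+W(F))$. Testing $AZ=\operatorname{div}DW(\na y)$ with $y-x$ gives
\[
\int_\Om\big(g+(d-1)\hat g\big)dx=\int_\Om\Big(d(\det\na y)^{-s}-(\na y+\na Z):(\na y-I)\Big)dx .
\]
This proves the first bound. The others follow from \eqref{defs} and $Q\ge0$. \epf

Let $\cB(\varphi,\psi)=\int_\Om D^2W(\na y)[\na\varphi,\na\psi]\,dx$. Suppose that $\varphi$ is radial and that $\na\varphi$ has radial and hoop eigenvalues $a$ and $b$. Differentiating \eqref{W} twice, and using $(\det\na y)^{-s}=gw$, we find
\begin{equation}\label{B}
\cB(\varphi,\varphi)=\|\na\varphi\|^2+\int_\Om gw\Big[s\Big(\frac aw+(d-1)\frac bv\Big)^2+\frac{a^2}{w^2}+(d-1)\frac{b^2}{v^2}\Big]dx .
\end{equation}

\begin{lemma}\label{convex}
If $\rho=0$, then
\begin{equation}\label{diss}
\|\na y(t)-I\|\le\|\na y_t(t)\|\le e^{-t}\|\na Z(y_0)\| .
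\end{equation}
If $\rho>0$, then
\begin{equation}\label{high}
\frac12\frac d{dt}\big(\|\na Z\|^2+\|\na V\|^2\big)+\rho^{-1}\|AV\|^2\le\cB(V,V).
\end{equation}
\end{lemma}
\pf For $\varphi\in X$ we have $\int_\Om\na Z_t:\na\varphi\,dx=-\cB(y_t,\varphi)$. If $\rho=0$, take $\varphi=Z=y_t$ and use \eqref{B} to get the second inequality in \eqref{diss}. Applying \eqref{B} along the segment from $x$ to $y$ gives
\[
\|\na y-I\|^2\le\int_\Om\big(DW(\na y)-DW(I)\big):(\na y-I)\,dx=-\int_\Om\na Z:(\na y-I)\,dx,
\]
which proves the first.

If $\rho>0$, then $V_t+\rho^{-1}AV=Z_t$. The left side of \eqref{high} therefore equals
\[
-\cB(Z-V,Z+V)=\cB(V,V)-\cB(Z,Z),
\]
and $\cB(Z,Z)\ge0$. \epf

\begin{lemma}\label{upper}
Let $\bar m(R,t)=\sup_{\tau\le t}|m(R,\tau)|$. Then
\begin{equation}\label{Dup}
D-m\le\max\{D_0,\bar m\},\qquad D\le(D_0)_++2\bar m .
\end{equation}
If $\rho=0$ and $0<a<1$, then $w$ and $v$ are bounded above and away from zero on $[a,1]\times[0,T^*)$, by constants depending on $a$ and $y_0$.
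\end{lemma}
\pf By \eqref{eqD}, $(D-m)_t\le0$ whenever $D\ge0$. Since $m(\cdot,0)=0$, this gives \eqref{Dup}.

Let $\rho=0$. By \eqref{P1} and \eqref{diss}, $G$ and $\Sigma$ are bounded above for $R\ge a$. There we also have $v\le1/a$ and $w\le v+(D_0)_+$. Finally, \eqref{eqwv} gives $w_t\ge cw^{-1-s}-C$, which keeps $w$ away from zero. \epf

\subsection{Layered data and persistence of the spacers}

In the rest of this section the hypotheses of Theorem \ref{th1} are in force. The condition $p<d+1/s$ is equivalent to $1-d/p<1/q$. We can thus fix exponents with
\[
1-d/p<\alpha,\qquad \alpha q<\beta<\gamma<1,\qquad(1+s)\sigma+(d-1)s\alpha=\gamma .
\]
Note that $\sigma>\alpha$. Put $K=2+3/(1-\kappa)$. For $0<\phi\le1/2$, the layers $\cT$ and the spacers $\cS$ are
\[
\cT=\{R>0:\log R\in[\phi,1]+\mathbb Z\},\qquad\cS=\{R>0:\log R\in[\phi/3,2\phi/3]+\mathbb Z\}.
\]
The positive operator contained in \eqref{defs} is
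\[
\cL[h](R)=\frac{d-1}d\int_0^\infty\min\{1,(\xi/R)^d\}\,h(\xi)\frac{d\xi}\xi .
\]
Lemma \ref{profile} provides constants $k\in(1,2]$, $M>1$, $\theta\in[1/2,1)$, $\phi$, and continuous functions $f_b$, $b>0$, such that for all $b,R>0$,
\begin{gather}
c\max\{b,R\}^{-\beta}\le f_b\le\max\{b,R\}^{-\beta},\qquad f_b=R^{-\beta}\ \text{ if }R\ge Mb,\qquad f_{\theta b}\le kf_b,\label{f1}\\
\cL\big[f_b\one_{\cT\cap[b,\infty)}\big]\ge k^4f_b,\label{f2}\\
K\int_{(0,R)\setminus\cT}\xi^{\alpha-1}d\xi\le\frac{R^\alpha}{16},\qquad\int_{(0,R)\cap\cS}\xi^\alpha d\xi\ge cR^{1+\alpha}.\label{f3}
\end{gather}
For small $R_0$ and any $\lambda_0\in(0,1/2]$, Lemma \ref{data} provides a radial $y_0\in\cU_p$ with $v_0(0)=\lambda_0$ and $y_0=x$ for $R\ge2R_0$, such that
\begin{equation}\label{d1}
E(y_0)\le CR_0,\qquad\|DW(\na y_0)\|\le C,\qquad g(R,0)\le C/R,
\end{equation}
with $C$ independent of $R_0$ and $\lambda_0$. For $R\le R_0$ it satisfies
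\begin{equation}\label{d2}
\begin{gathered}
-R^\alpha\le D_0\le KR^\alpha(1-\one_{\cT}),\qquad D_0=KR^\alpha\ \text{ on }\cS,\\
w_0=\max\{v_0-R^\alpha,R^\sigma\}\ \text{ on }\cT .
\end{gathered}
\end{equation}
We fix $R_0\le\varepsilon/2$ so small that $E(y_0)\le\varepsilon$.

Four small parameters remain: $\delta$, $R_1$, $T_0$ and $b_0$. They are chosen in this order, each sufficiently small in terms of the previous ones. In particular $eR_1\le R_0$, $T_0\le\delta$ and $Mb_0\le R_1$. We take $\lambda_0=b_0^\alpha/8$. \emph{The constants $C,c>0$ below do not depend on these four parameters.}

Let
\[
Y(t)=\|\na Z\|^2+\|\na V\|^2+\rho\int_0^t\|y_{tt}\|^2d\tau,
\]
where only the first term is present if $\rho=0$. By \eqref{d1}, $Y(0)\le Y_0$ for a fixed constant $Y_0>0$. Let $T_1>0$ be the supremum of the times $T<\min\{T^*,T_0\}$ such that
\begin{equation}\label{boot}
\sup_{[0,T]}Y\le2Y_0,\qquad\int_0^T\Big(\min_{R\le R_0}v(R,t)\Big)^{-q-1}dt\le\delta .
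\end{equation}
All estimates in the rest of this section are for $0\le t<T_1$. With $\ell(R)=1+|\log R|$, we have
\begin{equation}\label{err}
|v_t|\le CR^{-d/2},\qquad|m|\le\delta R^\alpha,\qquad\int_0^{T_1}\eta(R,t)^2dt\le C\ell(R)^2 .
\end{equation}
The first bound follows from \eqref{sup} and $y_t=Z-V$. The others concern only case (a), where $d=2$. There the Cauchy--Schwarz inequality gives $|m_t|\le C\|y_{tt}\|$. This proves the third bound and also $|m|\le C\sqrt t$. The first bound gives $|m|\le CR$. Hence $|m|\le CT_0^{(1-\alpha)/2}R^\alpha\le\delta R^\alpha$.

\begin{lemma}\label{layers}
For $R\le R_0$,
\begin{equation}\label{L1}
|D|\le(K+1)R^\alpha,\qquad|v-\lambda|\le\frac{K+1}\alpha R^\alpha,\qquad c\lambda\le v\le\lambda+\frac18R^\alpha,
\end{equation}
\begin{equation}\label{L2}
D\le D_0+\int_0^t(g-G)_+d\tau+C\delta R^\alpha .
\end{equation}
For all $R\le1$,
\begin{equation}\label{L3}
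cR^\alpha\le v\le C,\qquad w\le C,\qquad G\le CR^{-\alpha q}.
\end{equation}
\end{lemma}
\pf Let $R\le R_0$, and put $\Pi=\int_0^t(g-G)_+d\tau$ and $\Lambda=\int_0^tQ\,d\tau$. Integration of \eqref{eqD} gives
\begin{equation}\label{int}
D-m=D_0+\Pi-\Lambda-\int_0^t\big[(G-g)_++D\big]d\tau .
\end{equation}
By \eqref{Dup}, \eqref{d2} and \eqref{err},
\[
D\le(K+1)R^\alpha,\qquad D-m-D_0\le(1+\delta)R^\alpha .
\]
Since $Gz=v^{-q-1}D$, it follows from \eqref{boot} that $\int_0^t(Gz_++D_+)\,d\tau\le C\delta R^\alpha$. For small $\delta$, \eqref{int} and \eqref{Phiest} now give
\[
\Pi\le2R^\alpha+\Lambda,\qquad\Lambda\le\kappa\,d\,\cH[\Pi]+R^\alpha .
\]
The finite quantity $\Lambda^*=\sup_{\xi\le R}\Lambda(\xi,t)$ therefore satisfies $\Lambda^*\le\kappa\Lambda^*+3R^\alpha$, that is, $\Lambda^*\le(K-2)R^\alpha$. Returning to \eqref{int}, we obtain
\begin{equation}\label{Dlow}
D\ge D_0-(K-1)R^\alpha .
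\end{equation}
This proves the bound for $|D|$, and \eqref{L2} then follows from \eqref{int}. The bound for $|v-\lambda|$ comes from $v-\lambda=\int_0^RD\,d\xi/\xi$. The same formula, with \eqref{Dup}, \eqref{d2} and \eqref{f3}, gives $v-\lambda\le(\frac1{16}+\frac{2\delta}\alpha)R^\alpha\le\frac18R^\alpha$.

On $\cS$, \eqref{Dlow} gives $w\ge D\ge R^\alpha$. Hence $r\ge cR^{1+\alpha}$ by \eqref{f3}, and $\lambda\le v+CR^\alpha\le Cv$. Since $r$ is increasing, the bound $v\ge cR^\alpha$ extends to $R\le1$. Finally, $v\le1/R_0$ for $R\ge R_0$, and $|v(R)-v(R_0)|\le C$ for $R\le R_0$. The bound for $w$ follows from \eqref{Dup}. \epf

The next lemma improves the first assumption in \eqref{boot}.

\begin{lemma}\label{inertia}
We have $Y\le\frac32Y_0$. In case {\rm(a)} we also have $g\le C\ell(R)/R$.
\end{lemma}
\pf In case (b) the assertion follows from \eqref{diss}. Consider case (a), and put $\nu=s/(1+s)>0$. Since $d=2$, \eqref{L3} gives
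\begin{equation}\label{gw}
gw=(g/v)^\nu\ge cg^\nu .
\end{equation}
Differentiation of \eqref{defs} gives $(R\Sigma)_R=\hat g-(P-\Sigma)$. By Lemma \ref{radial} and \eqref{sup}, $|P-\Sigma|\le C/R$. Also $\Sigma(1)\le C$ by \eqref{P1}. Integrating from $R$ to $1$, we get $\Sigma\le C\ell/R$.

Fix $R$. Let $C_0$ be a large constant, so that in particular $g(R,0)\le C_0\ell/R$. At any time when $g\ge C_0\ell/R$, we have $g\ge G$, so $w\le v$. By \eqref{eqwv} and \eqref{err}, at such a time
\[
w\,\partial_t\log g=-(1+s)w_t-s\frac wvv_t\le-\frac12g+C\eta\le C\frac{\eta^2}g .
\]
With \eqref{gw}, this gives $\partial_t\log g\le CR^\nu\eta^2$. The time integral of the right side is at most $CR^\nu\ell^2\le C$. Hence $g\le C\ell/R$.

We now bound the coefficients in \eqref{B}. By \eqref{gw}, $g/w\le C(\ell/R)^{2-\nu}$. If $w\le v$, then $gw/v^2\le g/w$. If $w>v$, then $gw/v^2\le v^{-q-1}\le CR^{-\alpha(q+1)}$, and $\alpha(q+1)<2$. Both coefficients are thus uniformly bounded in $L^n(\Om)$ for some $n>1$. By H\"older's inequality and \eqref{GN},
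\[
\cB(V,V)\le\frac1{2\rho}\|AV\|^2+C\|\na V\|^2 .
\]
Since $\rho\|y_{tt}\|^2=\rho^{-1}\|AV\|^2$, inequality \eqref{high} gives $Y'\le CY$. The claim follows for small $T_0$. \epf

\subsection{The pointwise lower bound for the stress}

Fix $c_1\in(0,\theta]$ with $(K+1)c_1^\alpha/\alpha\le(1-\theta^\alpha)/32$. For $j\ge0$ define
\[
b_j=\theta^jb_0,\qquad a_j=c_1b_j,\qquad\lambda_j=b_j^\alpha/8,\qquad t_j=\inf\{t<T_1:\lambda(t)\le\lambda_j\},
\]
with $t_j=T_1$ if the set is empty. Thus $t_0=0$ and $\lambda_j\le2\lambda_{j+1}$. By \eqref{L1},
\begin{equation}\label{core}
|D|,\ |v-\lambda|\le\tfrac14(\lambda_j-\lambda_{j+1})\qquad\text{for }R\le a_j .
\end{equation}
On $\cT\cap[b_0,R_0]$ we have $v_0\le R^\alpha/4$ by \eqref{L1}. So \eqref{d2} gives
\begin{equation}\label{start}
w_0=R^\sigma,\qquad g(R,0)\ge R^{-\gamma}\qquad\text{on }\cT\cap[b_0,R_0].
\end{equation}

The first step shows that a lower bound for $g$ on the layers produces a larger lower bound for $\Sigma$.

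\begin{lemma}\label{stress}
We always have $\Sigma\ge-CR^{-\alpha q}$. If $g\ge f_{b_j}$ on $\cT\cap[b_j,R_1]$ at some time, then at that time
\begin{equation}\label{gain}
\Sigma\ge k^3f_{b_j}\ge k^2f_{b_{j+1}},\qquad P\le3\Sigma\qquad\text{for }a_j\le R\le R_1 .
\end{equation}
\end{lemma}
\pf Young's inequality gives $\hat g=g^{s/(1+s)}G^{1/(1+s)}\le(1-k^{-1/2})g+CG$. By \eqref{defs} and \eqref{L3},
\begin{equation}\label{Sig}
\Sigma\ge k^{-1/2}\cL[g\one_{(0,1)}]-CR^{-\alpha q},\qquad\Sigma\ge\tfrac12P-CR^{-\alpha q}.
\end{equation}
This proves the first assertion.

Let $R\in\cT\cap[R_1,eR_1]$. By \eqref{err}, $|v_t|\le C(R_1)$. By \eqref{eqwv}, \eqref{L3} and the first assertion, $w_t\le C(R_1)+\eta$ whenever $w\ge R^\sigma$. For small $T_0$, \eqref{err} and \eqref{start} therefore give $v\le R^\alpha$ and $w\le2R^\sigma$, so that $g\ge cR_1^{-\gamma}$. Since $\gamma>\beta$ and $R_1$ is small, it follows that on $(0,R_1]$
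\[
\cL[g\one_{(R_1,1)}]\ge cR_1^{-\gamma}\ge\beta^{-1}R_1^{-\beta}\ge\cL[f_{b_j}\one_{(R_1,\infty)}] .
\]
Together with the hypothesis and \eqref{f2}, this gives $\cL[g\one_{(0,1)}]\ge k^4f_{b_j}$ on $(0,R_1]$. For $a_j\le R\le R_1$, \eqref{f1} gives $R^{-\alpha q}\le CR_1^{\beta-\alpha q}f_{b_j}$. Hence \eqref{gain} follows from \eqref{Sig} if $R_1$ is small. \epf

The second step shows that a layer which has reached a given stress level keeps most of it.

\begin{lemma}\label{trap}
Let $b_j\le R\le R_1$ and $\Gamma=f_{b_j}(R)$. Suppose that $\Sigma\ge k^2\Gamma$ and $P\le3\Sigma$ at the radius $R$ for $t\in[t',t'']$. Then on this interval
\begin{equation}\label{push}
w_t\le-(1-1/k)\Sigma+\eta\qquad\text{whenever }g\le k\Gamma .
\end{equation}
If moreover $g(R,t')\ge k\Gamma$, then $g(R,t)>\Gamma$ for all $t\in[t',t'']$.
\end{lemma}
\pf If $g\le k\Gamma$, then $g\le\Sigma/k$, and \eqref{push} follows from \eqref{eqwv}.

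If the last assertion fails, there is a subinterval on which $\Gamma\le g\le k\Gamma$ and $\log g$ decreases by $\log k$. On this subinterval $g\ge cR^{-\beta}$, so that
\[
w/v=(G/g)^{1/(1+s)}\le CR_1^{(\beta-\alpha q)/(1+s)} .
\]
Also $v_t\le2\Sigma+\eta$. For small $R_1$ we obtain
\[
w\,\partial_t\log g=-(1+s)w_t-(d-1)s\frac wvv_t\ge cg-C\eta\ge-C\frac{\eta^2}g .
\]
In case (b) we have $\eta=0$, which is a contradiction. In case (a), by \eqref{gw} and \eqref{err}, the decrease of $\log g$ is at most $CR^{\beta\nu}\ell(R)^2$. This is less than $\log k$ for small $R_1$. \epf

We can now move the lower bound inwards, one scale at a time.

\begin{lemma}\label{front}
For every $j$ with $t_j<T_1$,
\begin{equation}\label{Aj}
g\ge f_{b_j}\qquad\text{on }(\cT\cap[b_j,R_1])\times[t_j,T_1),
\end{equation}
\begin{equation}\label{time}
t_{j+1}-t_j\le Cb_j^{\alpha+\beta},\qquad\lambda_{j+1}\le\lambda(t)\le4\lambda_j\quad\text{for }t_j\le t<t_{j+1}.
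\end{equation}
\end{lemma}
\pf We argue by induction. Below, $o(1)$ denotes a quantity that tends to zero with $b_0$, uniformly in $j$.

\smallskip
{\it Step 1. Estimate \eqref{Aj} holds for $j=0$.} By \eqref{start}, $g(\cdot,0)\ge kf_{b_0}$ on the compact set $\cT\cap[b_0,R_1]$. Suppose there is a first time at which $g=f_{b_0}$ at some point of this set. Up to that time \eqref{gain} holds, and Lemma \ref{trap} gives $g>f_{b_0}$ at that point. This is a contradiction.

\smallskip
{\it Step 2. Estimate \eqref{Aj} implies \eqref{time}.} Let $t_j\le t<t_{j+1}$, so that $\lambda(t)\ge\lambda_{j+1}$. By \eqref{core}, $w,v\ge\lambda_{j+1}/2$ on $[0,a_j]$. Thus $P(a_j)\le Cb_j^{-\alpha q}$, whereas $\Sigma(a_j)\ge cb_j^{-\beta}$ by \eqref{gain}. Hence $v_t(a_j)\le-cb_j^{-\beta}+\eta$. Using \eqref{err}, Young's inequality and $\beta>\alpha$, we get
\[
0<v(a_j,t)\le2\lambda_j-cb_j^{-\beta}(t-t_j)+C\ell(a_j)\sqrt{t-t_j}\le3\lambda_j-\frac c2b_j^{-\beta}(t-t_j).
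\]
This and \eqref{core} prove \eqref{time}.

\smallskip
Assume now that \eqref{Aj} and \eqref{time} hold up to the index $j$, and that $t_{j+1}<T_1$. For $R\ge Mb_j$ we have $f_{b_{j+1}}=f_{b_j}$. It remains to prove \eqref{Aj} for the index $j+1$ at a fixed radius
\[
R\in\cT\cap[b_{j+1},Mb_j].
\]
Put $C_1=1+3(M/c_1)^d$, and define $\epsilon\in(0,1)$ by
\begin{equation}\label{eps}
\frac{2C_1M^\alpha\epsilon}{1-1/k}=\frac{1-\theta^\alpha}{32}.
\end{equation}
This constant does not depend on the four small parameters.

\smallskip
{\it Step 3. We have $w(R,t_j)\le2\epsilon R^\alpha$.} Suppose first that $w(R,t)>\epsilon R^\alpha$ for all $t\le t_j$. Since $R^\sigma\le\epsilon R^\alpha$ for small $b_0$, \eqref{d2} gives $D_0(R)=-R^\alpha$. By \eqref{L1}, $w/v\ge\epsilon/(\epsilon+K+1)$, so $(g-G)_+\le Cv^{-q-1}R^\alpha$. Then \eqref{L2} and \eqref{boot} give
\[
D(R,t_j)\le(-1+C\delta)R^\alpha\le-\tfrac12R^\alpha .
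\]
On the other hand, $v(R,t_j)\le\lambda_j+\frac18R^\alpha\le\frac38R^\alpha$. Thus $w(R,t_j)<0$, which is impossible.

There is therefore a last time $\tau\le t_j$ with $w(R,\tau)\le\epsilon R^\alpha$. By \eqref{L1}, $\lambda(\tau)\le Cb_j^\alpha$. Hence $\tau\ge t_{\max\{0,j-N\}}$ for a fixed integer $N$, and \eqref{time} gives $t_j-\tau\le Cb_j^{\alpha+\beta}$. On $(\tau,t_j]$ we have $w>\epsilon R^\alpha$, so $g-\Sigma\le CR^{-\alpha q}$ by \eqref{L3} and Lemma \ref{stress}. Consequently
\[
w(R,t_j)\le\epsilon R^\alpha+Cb_j^{\alpha+\beta-\alpha q}+C\ell(R)b_j^{(\alpha+\beta)/2}\le2\epsilon R^\alpha .
\]

{\it Step 4. The next stress level is reached by the time $t_{j+1}$.} By Lemma \ref{stress}, the hypotheses of Lemma \ref{trap} hold for $t\ge t_j$ with $\Gamma=f_{b_{j+1}}(R)$. Suppose that $g(R,t)<k\Gamma$ throughout $[t_j,t_{j+1}]$. Integrating \eqref{push}, and using Step 3, \eqref{err} and \eqref{time}, we obtain
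\begin{equation}\label{imp}
(1-1/k)\int_{t_j}^{t_{j+1}}\Sigma(R,t)\,dt\le\big(2\epsilon M^\alpha+o(1)\big)b_j^\alpha .
\end{equation}
By \eqref{defs} and \eqref{gain},
\[
\Sigma(a_j)-P(a_j)\le\Sigma(R)+\int_{a_j}^Rg\frac{d\xi}\xi\le\Sigma(R)+(R/a_j)^dP(R)\le C_1\Sigma(R).
\]
Thus \eqref{core} and the equation for $v$ at the radius $a_j$ give
\[
\frac{1-\theta^\alpha}{16}b_j^\alpha=\frac{\lambda_j-\lambda_{j+1}}2\le v(a_j,t_j)-v(a_j,t_{j+1})\le C_1\int_{t_j}^{t_{j+1}}\Sigma(R,t)\,dt+o(1)b_j^\alpha .
\]
For small $b_0$ this contradicts \eqref{imp} and \eqref{eps}. So $g(R,t')\ge k\Gamma$ for some $t'\in[t_j,t_{j+1}]$. Lemma \ref{trap} then gives $g(R,t)>\Gamma$ for $t_{j+1}\le t<T_1$, and the induction is complete. \epf

\section{Proofs of the main results}\label{s4}

\subsection{Proof of Theorem \ref{th1}}

We use the datum and the notation of Section \ref{s3}.

\smallskip
{\it Step 1. The estimates hold up to the maximal time.} The function $\lambda$ is positive and continuous on $[0,T_1)$, so the intervals $[t_j,t_{j+1})$ cover $[0,T_1)$. By \eqref{time} and \eqref{L1},
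\[
T_1\le Cb_0^{\alpha+\beta},\qquad\int_0^{T_1}\Big(\min_{R\le R_0}v\Big)^{-q-1}dt\le C\sum_{j\ge0}b_j^{\alpha+\beta-\alpha(q+1)}\le Cb_0^{\beta-\alpha q}.
\]
Choose $b_0$ so small that $T_1<\min\{T_0,\varepsilon\}$ and the integral is at most $\delta/2$. By Lemma \ref{inertia}, $Y\le\frac32Y_0$. If $T_1<T^*$, then by continuity \eqref{boot} would hold beyond $T_1$. Hence $T^*=T_1\le\varepsilon$.

The supremum in \eqref{collapse} is now finite by \eqref{L3} and \eqref{boot}. For $d=2$, \eqref{err} shows that $|y_t|=R|v_t|$ is bounded. For $R\ge a>0$, both stretches are bounded away from zero. This follows from \eqref{L3} and Lemma \ref{inertia} in case (a), and from Lemma \ref{upper} in case (b).

\smallskip
{\it Step 2. The centre collapses.} Suppose that $t_{j+1}=T^*$ for some $j$. Then $\lambda\ge\lambda_{j+1}$ on $[0,T^*)$, and \eqref{core} gives $w,v\ge\lambda_{j+1}/2$ for $R\le a_j$. With Step 1, this shows that $\na y$ stays in a compact subset of $\{\det F>0\}$, contrary to Lemma \ref{local}. Hence $t_j<T^*$ for all $j$, and $t_j\uparrow T^*$. By \eqref{time}, $\na y(0,t)=\lambda(t)I\to0$ as $t\uparrow T^*$. \epf

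\subsection{Proof of Theorem \ref{th2}}

Here $m=0$, and \eqref{diss} and \eqref{sup} give
\begin{equation}\label{rate}
|v_t|\le C_2R^{-d/2}\qquad\text{for }0\le t<T^*,
\end{equation}
with $C_2$ depending on $y_0$. Put $D^*(R,t)=\max_{\xi\le R}|D(\xi,t)|$ and $\omega(R)=D^*(R,0)$. By \eqref{flat}, $\omega(R)=o(R^{d/(2q)})$. Let $\epsilon>0$ be a small constant depending only on $d$ and $s$, with $\epsilon(q+1)\le1$ and $\epsilon<d/(2q)$. Choose $a\in(0,1)$ such that
\begin{equation}\label{choice}
|z(R,0)|<\epsilon,\qquad 8C_2\,\omega(R)^q\le\epsilon^qR^{d/2}\qquad\text{for }R\le a .
\end{equation}

{\it Step 1. The difference of the stretches does not grow.} Suppose that $|z|\le\epsilon$ on $[0,a]\times[0,T]$. Since $R\,\partial_R\log v=z$, we have $v(\xi)\ge(\xi/R)^\epsilon v(R)$ for $\xi\le R\le a$. Lemma \ref{Phi} then gives
\[
0\le Q\le C\epsilon^2G,\qquad Q\le C\epsilon\,v^{-q-1}D^*,
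\]
with $C=C(d,s)$. For small $\epsilon$ we also have $\operatorname{sgn}(z)(g-G)\le-\frac12G|z|$ and $C\epsilon\le\frac14$. By \eqref{eqD}, wherever $D\ne0$,
\begin{equation}\label{damp}
\partial_t|D|\le-\tfrac12G|z|+\tfrac14\min\{\epsilon G,\ v^{-q-1}D^*\}.
\end{equation}
The right side is negative at any point where $|D|$ attains a positive maximum over $[0,R]$. Therefore $D^*(R,t)\le\omega(R)$ on $[0,a]\times[0,T]$.

\smallskip
{\it Step 2. We have $|z|<\epsilon$ on $[0,a]\times[0,T^*)$.} Otherwise there is a first time $T>0$ at which $|z(R,T)|=\epsilon$ for some $R\le a$. Here $R>0$, because $z(0,t)=0$, and $\partial_t|z|\ge0$ at this point. By Step 1, $v=|D|/\epsilon\le\omega(R)/\epsilon$ there. So $G\ge8C_2R^{-d/2}$ by \eqref{choice}. Now \eqref{damp} and \eqref{rate} give
\[
v\,\partial_t|z|=\partial_t|D|-\epsilon v_t\le\epsilon\big(-\tfrac14G+C_2R^{-d/2}\big)<0,
\]
which is a contradiction.

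\smallskip
{\it Step 3. Conclusion.} By Lemma \ref{upper}, $w$ and $v$ are bounded above and away from zero on $[a,1]\times[0,T^*)$. For $R\le a$, Step 2 gives $v(R)\ge(R/a)^\epsilon v(a)\ge cR^\epsilon$. By Step 1,
\[
|z|\le CR^{d/(2q)-\epsilon}.
\]
The exponent is positive, so $|\log v(R)-\log v(a)|\le\int_0^a|z|\,d\xi/\xi\le C$. Thus $v$ and $w=(1+z)v$ are bounded above and away from zero on $[0,a]$ as well, uniformly in time. Lemma \ref{local} gives $T^*=\infty$, and \eqref{decay} follows from \eqref{diss}. \epf

\appendix
\section{Two technical lemmas}\label{app}

We first construct the comparison profile.

\begin{lemma}\label{profile}
There exist $k\in(1,2]$, $M>1$, $\theta\in[1/2,1)$, $\phi\in(0,1/2]$ and continuous functions $f_b$ on $(0,\infty)$ that satisfy \eqref{f1}--\eqref{f3}.
\end{lemma}
\pf Let
\[
\chi(R)=1-\frac\beta{d-\beta}R^{2\beta-d},\qquad h(R)=R^{-\beta}\chi(R)\one_{[1,\infty)}(R).
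\]
On $[1,\infty)$ the function $\chi$ is positive and increases to $1$. For $R\ge1$,
\[
\cH[h]=\frac{R^{-\beta}-R^{\beta-d}}{d-\beta},\qquad\int_R^\infty h\frac{d\xi}\xi=\frac{R^{-\beta}}\beta-\frac{\beta R^{\beta-d}}{(d-\beta)^2}.
\]
Hence $\cL[h]=Lh$ on $[1,\infty)$ and $\cL[h]=Lh(1)$ on $(0,1]$, where $L=\frac{d-1}{\beta(d-\beta)}$. We have $L>1$, because $d-1-\beta(d-\beta)=(1-\beta)(d-1-\beta)>0$.

Choose $k\in(1,2]$ with $k^6\le L$, and $M>1$ with $\chi(M)\ge1/k$. Define
\[
f(R)=R^{-\beta}\min\{1,\chi(R)/\chi(M)\}\ \text{ for }R\ge1,\qquad f(R)=f(1)\ \text{ for }R\le1,
\]
and $f_b(R)=b^{-\beta}f(R/b)$. Since $\log f$ is a Lipschitz function of $\log R$, \eqref{f1} holds for $\theta$ close to $1$. On $[1,\infty)$ we have $h\le f\le kh$. By positivity and scaling,
\[
\cL[f_b\one_{[b,\infty)}]\ge k^5f_b\qquad\text{on }(0,\infty).
\]
On each interval $[e^ib,e^{i+1}b]$, the function $\xi\mapsto\min\{1,(\xi/R)^d\}f_b(\xi)$ varies by at most a factor independent of $i$, $b$, $R$ and $\phi$. For the measure $d\xi/\xi$, the interval has measure $1$ and its part outside $\cT$ has measure $\phi$. Removing this part reduces the integral by at most a fraction $C\phi$. This gives \eqref{f2} for small $\phi$.

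Finally, decomposing $(0,R)$ into the intervals $[e^{-i-1}R,e^{-i}R)$ gives
\[
\int_{(0,R)\setminus\cT}\xi^{\alpha-1}d\xi\le\frac{\phi R^\alpha}{1-e^{-\alpha}},\qquad\int_{(0,R)\cap\cS}\xi^\alpha d\xi\ge\frac\phi3\Big(\frac Re\Big)^{1+\alpha}.
\]
So \eqref{f3} holds after decreasing $\phi$. \epf

The second lemma provides the initial deformation.

\begin{lemma}\label{data}
For all sufficiently small $R_0$ and all $\lambda_0\in(0,1/2]$, there is a radial $y_0\in\cU_p$ with $v_0(0)=\lambda_0$ and $y_0=x$ for $R\ge2R_0$ that satisfies \eqref{d1} and \eqref{d2}.
\end{lemma}
\pf Let $\Theta:\mathbb R\to[-1,K]$ be smooth and $1$-periodic, with $\Theta=-1$ on $[\phi,1]$ and $\Theta=K$ on $[\phi/3,2\phi/3]$. Define $\tilde v$ on $[0,1]$ by
\[
R\tilde v'=\max\{R^\alpha\Theta(\log R),\ R^\sigma-\tilde v\},\qquad\tilde v(0)=\lambda_0 .
\]
Near $R=0$ the first entry is the larger one, and $\tilde v=\lambda_0+\int_0^R\xi^{\alpha-1}\Theta(\log\xi)\,d\xi$. Away from $0$ the equation has a Lipschitz right side.

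Put $\tilde w=(R\tilde v)'$ and $\tilde D=R\tilde v'$. Then $\tilde w\ge R^\sigma$, so $\tilde v>0$. It follows that $-R^\alpha\le\tilde D\le KR^\alpha$, with $\tilde D=KR^\alpha$ on $\cS$. By \eqref{f3}, $\tilde v\ge cR^\alpha$, with $c$ independent of $\lambda_0$. Take $R_0$ so small that $R^\sigma\le cR^\alpha$ for $R\le2R_0$. In this range $\tilde D\le0$ on $\cT$, and \eqref{f3} gives $\tilde v\le\lambda_0+R^\alpha/16\le1$.

Let $\psi$ be smooth, with $\psi=0$ on $[0,R_0]$, $\psi=1$ on $[2R_0,1]$ and $0\le\psi'\le2/R_0$. Set $v_0=(1-\psi)\tilde v+\psi$ and $y_0=v_0x$. Then \eqref{d2} holds, and
\[
w_0=(1-\psi)\tilde w+\psi+R\psi'(1-\tilde v).
\]
Thus $R^\sigma\le w_0\le C$ and $cR^\alpha\le v_0\le1$, with constants independent of $R_0$ and $\lambda_0$. By the definition of $\sigma$, the quantities $g(\cdot,0)$, $\hat g(\cdot,0)$ and $W(\na y_0)$ are at most $CR^{-\gamma}$. Since $\gamma<1$ and $W(\na y_0)=0$ for $R\ge2R_0$, this proves \eqref{d1}.

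The gradient $\na y_0=v_0I+D_0\,x\otimes x/R^2$ is continuous on $\overline\Om$, has positive determinant, and is locally Lipschitz away from the origin. Near the origin $|\na^2y_0|\le CR^{\alpha-1}$, which belongs to $L^p$ because $\alpha>1-d/p$. Hence $y_0\in\cU_p$. \epf

\begin{thebibliography}{99}
\bibitem{An} G. Andrews, On the existence of solutions to the equation $u_{tt}=u_{xxt}+\sigma(u_x)_x$, {\it J. Differential Equations} 35 (1980).
\bibitem{AN} S. S. Antman, P. V. Negr\'on-Marrero, The remarkable nature of radially symmetric equilibrium states of aeolotropic nonlinearly elastic bodies, {\it J. Elasticity} 18 (1987).
\bibitem{AS} S. S. Antman, T. I. Seidman, Quasilinear hyperbolic-parabolic equations of one-dimensional viscoelasticity, {\it J. Differential Equations} 124 (1996).
\bibitem{Ball} J. M. Ball, Some open problems in elasticity, in {\it Geometry, Mechanics, and Dynamics}, Springer, 2002.
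\bibitem{BS} J. M. Ball, Y. \c{S}eng\"ul, Quasistatic nonlinear viscoelasticity and gradient flows, {\it J. Dynam. Differential Equations} 27 (2015); arXiv:1401.2715.
\bibitem{BK} P. J. Blatz, W. L. Ko, Application of finite elastic theory to the deformation of rubbery materials, {\it Trans. Soc. Rheol.} 6 (1962).
\bibitem{El} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$, {\it Ann. of Math.} 194 (2021).
\bibitem{FK} M. Friedrich, M. Kru\v{z}\'ik, On the passage from nonlinear to linearized viscoelasticity, {\it SIAM J. Math. Anal.} 50 (2018).
\bibitem{FD} G. Friesecke, G. Dolzmann, Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy, {\it SIAM J. Math. Anal.} 28 (1997).
\bibitem{HK} T. J. Healey, S. Kr\"omer, Injective weak solutions in second-gradient nonlinear elasticity, {\it ESAIM Control Optim. Calc. Var.} 15 (2009).
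\bibitem{KLST} K. Koumatos, C. Lattanzio, S. Spirito, A. E. Tzavaras, Existence and uniqueness for a viscoelastic Kelvin--Voigt model with nonconvex stored energy, arXiv:2012.10344.
\bibitem{Le} S. G. Lekhnitskii, {\it Anisotropic Plates}, Gordon and Breach, 1968.
\bibitem{LM} M. Lewicka, P. B. Mucha, A local existence result for a system of viscoelasticity with physical viscosity, {\it Evol. Equ. Control Theory} 2 (2013).
\bibitem{Mc} R. J. McCann, A convexity principle for interacting gases, {\it Adv. Math.} 128 (1997).
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid II: Singularity formation, {\it Ann. of Math.} 196 (2022).
\bibitem{MR} A. Mielke, T. Roub\'i\v{c}ek, Thermoviscoelasticity in Kelvin--Voigt rheology at large strains, {\it Arch. Ration. Mech. Anal.} 238 (2020); arXiv:1903.11094.
\bibitem{Pa} A. Pazy, {\it Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.
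\bibitem{Pe} R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, {\it Arch. Ration. Mech. Anal.} 97 (1987).
\bibitem{PF} M. Potier-Ferry, On the mathematical foundations of elastic stability theory. I, {\it Arch. Ration. Mech. Anal.} 78 (1982).
\bibitem{Ry} P. Rybka, Dynamical modelling of phase transitions by means of viscoelasticity in many dimensions, {\it Proc. Roy. Soc. Edinburgh Sect. A} 121 (1992).
\bibitem{SA} A. B. Stepanov, S. S. Antman, Radially symmetric motions of nonlinearly viscoelastic bodies under live loads, {\it Arch. Ration. Mech. Anal.} 226 (2017).
\bibitem{Ann} Global existence of classical solutions to the compressible viscoelastic system with large initial data of spherical symmetry, preprint, arXiv:2612.27701.
\bibitem{Ext} Global existence of spherically symmetric classical solutions to the 3D compressible viscoelastic equations with large initial data in an exterior domain, preprint, arXiv:2612.32155.
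\end{thebibliography}

\end{document}
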